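# Sharp Lefschetz and Hartogs theorems for supports of closed positive currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_1,\dots,T_m$ be the Levi currents of plurisubharmonic exhaustions of a Stein $n$-fold, or closed positive currents in Kähler classes on a compact Kähler $n$-fold. We prove a Lefschetz theorem for $\bigcap_j\operatorname{supp}T_j$ in the optimal range $q<n-m$. For locally bounded potentials and $m\le n-1$, we prove that the smaller set $\operatorname{supp}(T_1\wedge\dots\wedge T_m)$ is connected, and that holomorphic sections defined near it extend to the whole manifold. These results answer two questions of Tiba. The main new tool is a Poincaré inequality for mixed Monge–Ampère currents.

## 1. Introduction

Throughout, $X$ is a connected complex manifold of dimension $n\ge2$, $dd^c=i\partial\bar\partial$, and "psh" means plurisubharmonic. For a closed set $A\subset X$ and a sheaf $\mathcal F$, put
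$$H^q(A,\mathcal F)=\varinjlim_{V\supset A}H^q(V,\mathcal F),$$
where $V$ runs over the open neighbourhoods of $A$.

A closed positive $(1,1)$-current $T$ on $X$ is called **admissible** in either of the following cases.

* **(S)** $X$ is Stein and $T=dd^c\phi$, where $\phi$ is a nonconstant psh function with $\{\phi<r\}\Subset X$ for all $r<\sup\phi$.
* **(K)** $X$ is compact Kähler and the class of $T$ is a Kähler class.

### Previous results

Let $n\ge3$, $m\le n-2$ and $A=\bigcap_{j=1}^m\operatorname{supp}T_j$, and let $F$ be a holomorphic vector bundle. Tiba [T1] proved that $H^q(X,F)\to H^q(A,F)$ is bijective for $q<n-m-1$ and injective for $q=n-m-1$, and deduced the same for coefficients in $\mathbb C$. He treats case (S), and case (K) when $X$ is projective and the classes lie in the ample cone. He leaves open whether $n-m-1$ can be replaced by $n-m$.

Tiba [T2] also asked whether holomorphic functions extend from a neighbourhood of the smaller set $\operatorname{supp}(dd^c\phi)^{n-1}$. He proved extension from connected neighbourhoods of $\operatorname{supp}(dd^c\phi)^{n-3}$, for a smooth negative psh exhaustion $\phi$ of a bounded domain in $\mathbb C^n$, $n\ge4$.

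The best result I know of is due to Lee and Nagata [LN]. Under the same smoothness and connectedness assumptions, they obtain the exponent $n-2$ for $n\ge3$. For continuous $\phi$ they obtain only the exponent $1$. They restate the question for the exponent $n-1$.

### New results

**Theorem A.** *Let $T_1,\dots,T_m$ be admissible, $1\le m\le n-1$, and let $A=\bigcap_j\operatorname{supp}T_j$. Let $\mathcal F$ be the sheaf of sections of a holomorphic vector bundle, or the constant sheaf $\mathbb Z$ or $\mathbb C$. Then*
$$H^q(X,\mathcal F)\longrightarrow H^q(A,\mathcal F)$$
*is bijective for $q<n-m$ and injective for $q=n-m$.*

**Theorem B.** *Let $T_1,\dots,T_m$ be admissible with locally bounded potentials, $1\le m\le n-1$. Let*
$$\Sigma=\operatorname{supp}(T_1\wedge\dots\wedge T_m),$$
*where the product is that of Bedford and Taylor. Then:*

1. *$\Sigma$ is nonempty and connected.*
2. *For every holomorphic vector bundle $F$, the map $H^0(X,F)\to H^0(\Sigma,F)$ is bijective. Every germ of meromorphic function along $\Sigma$ extends meromorphically to $X$.*
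3. *The map $\pi_1(V)\to\pi_1(X)$ is onto for every connected open neighbourhood $V$ of $\Sigma$.*

Theorem A answers the question of [T1]. Theorem B, with $m=n-1$ and all $T_j=dd^c\phi$, answers the question of [T2] and [LN]. It also removes their smoothness assumption, proves that the support is connected, allows different currents, and applies to all Stein and compact Kähler manifolds.

The Green current $T$ of an endomorphism of $\mathbb P^n$ of degree at least $2$ has continuous potentials (see [DS]). Theorem B therefore gives the following.

**Corollary.** *The Julia sets $J_p=\operatorname{supp}T^p$ are connected for all $1\le p\le n-1$, and every germ of meromorphic function along $J_p$ is rational.*

For $2p\le n$, connectedness is classical, because two nonzero closed positive $(p,p)$-currents on $\mathbb P^n$ cannot then have disjoint supports.

Section 6 shows that the range in Theorem A and the bound $m\le n-1$ in Theorem B are optimal. It also shows that $A$ cannot be replaced by $\Sigma$ in Theorem A, even for a smooth exhaustion.

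### Methods and credit

Theorem A uses the known pseudoconcavity of $\operatorname{supp}T$ (see [FS], [Gu]) and the bumping method of Andreotti and Grauert [AG]. In case (K) it follows by standard arguments whenever complements of supports are known to be Stein, as on $\mathbb P^n$. Its main novelty is therefore in case (S).

Theorem B rests on the Poincaré inequality of Section 4. Uniform inequalities of this type for Kähler metrics with controlled volume forms were proved in [GPSS]. We need a local inequality for mixed products, assuming only bounded potentials, and we prove it by a different argument. As in the usual proof of the Hodge index theorem, we make a form primitive by solving a linear equation. We then deduce extension from connectedness, applied to modified currents on a Riemann domain.

## 2. Proof of Theorem A

The first lemma puts cases (S) and (K) in a common form.

**Lemma 1.** *Let $T$ be admissible and $K\subset X$ compact. There is a compact set $L\supset K$ with the following property. For every open $U$ with $L\subset U\Subset X$, there are a Kähler form $\omega$ and an $\omega$-psh function $\varphi$ on $X$ such that*
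$$T=\omega+dd^c\varphi,\qquad \varphi<0\ \text{ on }K,\qquad \varphi>0\ \text{ on }U\setminus L .$$

*Proof.* In case (K), take $L=X$ and use the $\partial\bar\partial$-lemma.

In case (S), the maximum principle allows us to choose $\max_K\phi<r<r'<\sup\phi$. Let $L$ be the closure of $\{\phi<r'\}$. Take a smooth strictly psh function $\psi\ge0$ on $X$, scaled so that $\psi<r'-r$ on $U$. Put $\omega=dd^c\psi$ and $\varphi=\phi-r-\psi$. ∎

The next lemma is well known.

**Lemma 2.** *If $T$ is a closed positive $(1,1)$-current and $B$ is a coordinate ball, then $B\setminus\operatorname{supp}T$ is pseudoconvex.*

*Proof.* Write $T=dd^cg$ on $B$ with $g$ psh. We check Hartogs pseudoconvexity. Let $\Phi:\Delta^n\to\mathbb C^n$ be an injective holomorphic map that sends a standard Hartogs figure $H$ into $B\setminus\operatorname{supp}T$. Then $\Phi(\Delta^n)\subset B$.

The closed holomorphic form $\partial(g\circ\Phi)$ on $H$ extends to $\Delta^n$. Hence $g\circ\Phi|_H$ has a pluriharmonic extension $\tilde g$. The psh function $g\circ\Phi-\tilde g$ vanishes on $H$, so it is $\le0$ by the maximum principle on discs. By the strong maximum principle it vanishes identically. Thus $\Phi(\Delta^n)$ misses $\operatorname{supp}T$. ∎

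Fix $\mathcal F$ as in Theorem A. Call a locally closed set $Z\subset X$ *negligible* if $H^q_c(Z,\mathcal F|_Z)=0$ for all $q<n$, where $\mathcal F|_Z$ is the sheaf-theoretic restriction. Two standard properties of $H_c^*$ give the following rules.

* If $Z'$ is open in $Z$, and $Z'$ and $Z\setminus Z'$ are negligible, then $Z$ is negligible.
* If $Z$ is an increasing union of relatively open negligible subsets, then $Z$ is negligible.

**Lemma 3.** *Let $W$ be a pseudoconvex open subset of a coordinate ball, and let $g$ be a continuous psh function on $W$. Then $\{x\in W:g(x)\ge0\}$ is negligible.*

*Proof.* The set $W'=\{g<0\}$ is pseudoconvex and Runge in $W$ [Hö, §4.3].

Suppose that $\mathcal F=\mathcal O(F)$. By Serre duality [Se], the groups $H^q_c(W,\mathcal F)$ and $H^q_c(W',\mathcal F)$ vanish for $q<n$. Moreover, $H^n_c(W',\mathcal F)\to H^n_c(W,\mathcal F)$ is the transpose of the restriction
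$$H^0(W,K_X\otimes F^*)\to H^0(W',K_X\otimes F^*).$$
This restriction has dense image, so its transpose is injective. The long exact sequence gives the claim.

For $G=\mathbb Z$ or $\mathbb C$, duality gives $H^q_c(W\setminus W',G)\cong H_{2n-q}(W,W';G)$. The relative homology of a Runge pair of Stein $n$-folds vanishes in degrees greater than $n$ [AN]. ∎

Call an open set $\Omega\subset X$ *good* if it is disjoint from the support of some admissible current and $\Omega\cap B$ is pseudoconvex for every coordinate ball $B$. Let $\mathcal F_\Omega$ be the extension of $\mathcal F|_\Omega$ by zero.

**Lemma 4.** *If $\Omega$ is a union of $m$ good open sets, then $H^q(X,\mathcal F_\Omega)=0$ for $q\le n-m$.*

*Proof.* First let $m=1$, and let $T$ be an admissible current that vanishes on $\Omega$. Given a compact set $K$, choose $U,\omega,\varphi$ by Lemma 1. Let $M$ be the closure of $\{x\in U:\varphi(x)\le0\}$. It is a compact subset of $U$, and its interior contains $K$.

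On $\Omega\cap U$, the function $h=-\varphi$ is smooth and $dd^ch=\omega$. All level sets below are taken in $\Omega\cap U$. In particular $M\cap\Omega=\{h\ge0\}$.

Choose coordinate balls $B_1,\dots,B_N\subset U$ and functions $0\le\tau_i\in C_c^\infty(B_i)$ with $\sum\tau_i=1$ on $M$. Fix $\delta>0$ so small that $\delta\,dd^c(\tau_1+\dots+\tau_i)\le\omega$ for all $i$. For $t\ge0$ and $0\le i\le N$, put
$$h_i=h-t-\delta(\tau_1+\dots+\tau_i),\qquad W_i=\{h_i<0\}.$$
The $h_i$ are psh and the $W_i$ increase. Also
$$W_i\setminus W_{i-1}=\{x\in W_i\cap B_i: h_{i-1}(x)\ge0\}.$$
Since $W_i\cap B_i$ is pseudoconvex, this set is negligible by Lemma 3. Hence $W_N\setminus W_0=\{t\le h<t+\delta\}$ is negligible.

Taking $t=0,\delta,2\delta,\dots$ and using the two rules, we find that $\{h\ge0\}$ is negligible. Therefore
$$H^q(M,\mathcal F_\Omega)=H^q_c(M\cap\Omega,\mathcal F)=0\qquad(q<n).$$

Exhaust $X$ by such sets $M_\nu\subset\operatorname{int}M_{\nu+1}$. For $q<n$, the system $H^{q-1}(M_\nu,\mathcal F_\Omega)$ is zero, so it satisfies the Mittag-Leffler condition. By [KS, Prop. 2.7.1],
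$$H^q(X,\mathcal F_\Omega)=\varprojlim H^q(M_\nu,\mathcal F_\Omega)=0 .$$

For $m>1$, write $\Omega=\Omega'\cup\Omega''$, where $\Omega'$ is a union of $m-1$ good sets and $\Omega''$ is good. An intersection of two good sets is good, so $\Omega'\cap\Omega''$ is a union of $m-1$ good sets. The result follows by induction from the Mayer–Vietoris sequence
$$H^q(X,\mathcal F_{\Omega'})\oplus H^q(X,\mathcal F_{\Omega''})\to H^q(X,\mathcal F_\Omega)\to H^{q+1}(X,\mathcal F_{\Omega'\cap\Omega''}).\qquad∎$$

*Proof of Theorem A.* By Lemma 2, $\Omega=X\setminus A$ is a union of $m$ good sets. Apply Lemma 4 to the exact sequence
$$H^q(X,\mathcal F_\Omega)\to H^q(X,\mathcal F)\to H^q(A,\mathcal F)\to H^{q+1}(X,\mathcal F_\Omega).\qquad∎$$

## 3. A transfer inequality

In Sections 3 and 4, functions are real valued. For a positive $(n-1,n-1)$-form or current $R$ and a smooth function $f$, write
$$|df|^2_R=df\wedge d^cf\wedge R .$$
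This is a positive measure.

We use Alexandrov's inequality for mixed discriminants (see [Gå]) in the following pointwise form. Let $S$ be a product of $n-2$ positive definite $(1,1)$-forms, let $\omega$ be positive definite, and let $\gamma$ be a real $(1,1)$-form. Then
$$\gamma\wedge\omega\wedge S=0\quad\Longrightarrow\quad\gamma^2\wedge S\le0. \tag{1}$$

The next proposition is the key step. It replaces a function of small energy for $T\wedge S$ by a nearby function of small energy for $\omega\wedge S$. It requires no pointwise comparison between $T$ and $\omega$.

**Proposition 5.** *Let $D$ be a relatively compact open set with smooth, possibly empty, boundary in a complex $n$-fold. Let $\varphi$ be smooth near $\overline D$, negative in $D$, and zero on $\partial D$. Suppose that $\omega$ and $T=\omega+dd^c\varphi$ are Kähler forms near $\overline D$, and that $S$ is a product of $n-2$ Kähler forms there. Then for every $a\in C^\infty(\overline D)$,*
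$$\inf_b\left[\int_D\varphi^2|db|^2_{\omega\wedge S}+\int_D|\varphi|(a-b)^2\,T\wedge\omega\wedge S\right]\le\int_D\varphi^2|da|^2_{T\wedge S}. \tag{2}$$
*The infimum is over all $b\in C^\infty(\overline D)$ that vanish on $\partial D$.*

*Proof.* All integrals are over $D$, and we omit wedge signs between forms of even degree. Let $J_0(b)$ be the bracket in (2). For $\theta\in\{\omega,T\}$, put
$$E_\theta(f,g)=\int df\wedge d^cg\wedge\theta S,\qquad E_\theta(f)=E_\theta(f,f),\qquad Q_\theta(f)=\int\varphi^2|df|^2_{\theta S}.$$
The form $E_\theta$ is symmetric and nonnegative. If $f$ vanishes on $\partial D$, then $E_\theta(f,g)=-\int f\,dd^cg\,\theta S$. The product rule therefore gives
$$E_\theta(f\varphi)-Q_\theta(f)=E_\theta(f^2\varphi,\varphi)=\int|\varphi|f^2(T-\omega)\theta S \tag{3}$$
for every $f\in C^\infty(\overline D)$.

*Step 1: an identity.* Let $b,v\in C^\infty(\overline D)$ with $v=0$ on $\partial D$, and put
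$$\gamma=dd^cv-aT+b\omega .$$
We claim that
$$\int|\varphi|\gamma^2S=J_0(b)-Q_T(a)+E_T(v-a\varphi)-E_\omega(v-b\varphi). \tag{4}$$

Since $\varphi$ and $v$ vanish on $\partial D$, integration by parts gives
$$\int|\varphi|(dd^cv)^2S=-\int v\,dd^cv\,dd^c\varphi\,S=E_T(v)-E_\omega(v)$$
and
$$-2\int|\varphi|\,dd^cv\,(aT-b\omega)S=-2E_T(a\varphi,v)+2E_\omega(b\varphi,v).$$
Next,
$$(aT-b\omega)^2=(a-b)^2T\omega+a^2(T-\omega)T-b^2(T-\omega)\omega.$$
So (3) gives
$$\int|\varphi|(aT-b\omega)^2S=\int|\varphi|(a-b)^2T\omega S+E_T(a\varphi)-Q_T(a)-E_\omega(b\varphi)+Q_\omega(b).$$
Adding the three integral formulas proves (4).

*Step 2: choice of $b$ and $v$.* For $\delta>0$, put $\varphi_\delta=\varphi-\delta$. Define $J_\delta$ by replacing the weights $\varphi^2$ and $|\varphi|$ in $J_0$ by $\varphi_\delta^2$ and $|\varphi_\delta|$.

Let $b$ vanish on $\partial D$, and put $v=b\varphi_\delta$. The computation (3), with $\varphi_\delta$ in place of $\varphi$, is valid for $f=b$. It gives
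$$J_\delta(b)=E_\omega(v)+\int\frac{v^2}{|\varphi_\delta|}\,\omega^2S+2\int av\,T\omega S+\int|\varphi_\delta|a^2\,T\omega S .$$
This is a coercive quadratic functional of $v\in H^1_0(D)$. By elliptic regularity, its minimizer $v_\delta$ is smooth on $\overline D$. With $b_\delta=v_\delta/\varphi_\delta$, the Euler–Lagrange equation is
$$(dd^cv_\delta-aT+b_\delta\omega)\,\omega S=0 .$$
By (1), the left side of (4) is $\le0$ for this choice. Since $v_\delta-b_\delta\varphi=-\delta b_\delta$, we obtain
$$J_0(b_\delta)\le Q_T(a)+\delta^2E_\omega(b_\delta). \tag{5}$$

*Step 3: the limit $\delta\to0$.* Let $\mu_\delta=\inf_bJ_\delta(b)$ for $\delta\ge0$. For each $b$ we have $J_\delta(b)\downarrow J_0(b)$, so $\mu_\delta\downarrow\mu_0$. Since $\varphi_\delta^2\ge\varphi^2+\delta^2$ and $|\varphi_\delta|\ge|\varphi|$,
$$\mu_\delta=J_\delta(b_\delta)\ge\mu_0+\delta^2E_\omega(b_\delta).$$
Thus $\delta^2E_\omega(b_\delta)\to0$, and (5) gives $\mu_0\le Q_T(a)$. ∎

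We also need a standard Hardy-type inequality.

**Lemma 6.** *Let $\omega$ and $T=\omega+dd^c\varphi$ be Kähler forms, and let $R$ be a smooth closed positive $(n-1,n-1)$-form. For every smooth $f$ with compact support,*
$$\int e^\varphi f^2\,T\wedge R\le\int e^\varphi\left(f^2\,\omega\wedge R+|df|^2_R\right).$$

*Proof.* Integrate $f^2\,dd^c(e^\varphi)\wedge R$ by parts. This gives
$$\int e^\varphi f^2\left((T-\omega)\wedge R+|d\varphi|_R^2\right)=-2\int e^\varphi f\,df\wedge d^c\varphi\wedge R .$$
By the Cauchy–Schwarz inequality, the right side is at most $\int e^\varphi\left(f^2|d\varphi|^2_R+|df|_R^2\right)$. ∎

## 4. A Poincaré inequality and connectedness

**Theorem 7.** *Let $Y$ be a complex $n$-fold with Kähler forms $\omega_1,\dots,\omega_{n-1}$. Let $\varphi_j$ be a locally bounded $\omega_j$-psh function, and put*
$$T_j=\omega_j+dd^c\varphi_j,\qquad R=T_1\wedge\dots\wedge T_{n-1}.$$
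*Let $K_0\subset K_1\subset\dots\subset K_{n-1}$ be compact sets such that*
$$\varphi_j<0\ \text{ on }K_{j-1},\qquad\varphi_j\ge0\ \text{ on }Y\setminus K_j\qquad(1\le j\le n-1). \tag{6}$$
*Assume that $K_0$ is connected. Then there are an open neighbourhood $G\Subset Y$ of $K_0$ and a constant $C$ such that, for all $a\in C^\infty(Y)$,*
$$\inf_{c\in\mathbb R}\int_G(a-c)^2\,\omega_1\wedge R\le C\int_{K_{n-1}}|da|_R^2 .$$

*Proof.* Choose open sets
$$K_0\subset G=G_{n-1}\Subset\dots\Subset G_0\Subset\{\varphi_1<0\},$$
with $G_0$ connected and smoothly bounded. From now on, replace $K_0$ by $\overline{G_0}$. Condition (6) still holds. By upper semicontinuity, there is $\eta>0$ with $\varphi_j<-2\eta$ on $K_{j-1}$ for all $j$.

*Step 1: regularization.* By [BK, Theorem 2], on a fixed neighbourhood of $K_{n-1}$ there are smooth functions $\varphi_j^\nu\downarrow\varphi_j$ with
$$dd^c\varphi^\nu_j\ge-(1+\varepsilon_\nu)\omega_j,\qquad 0<\varepsilon_\nu\to0.$$
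Put $\omega_j^\nu=(1+2\varepsilon_\nu)\omega_j$. The forms $T_j^\nu=\omega_j^\nu+dd^c\varphi_j^\nu$ are Kähler. Their product converges weakly to $R$, by the monotone convergence theorem of [BT].

Add to $\varphi_j^\nu$ a constant in $(0,\eta)$ so that $0$ is a regular value, and put $D_j=\{\varphi_j^\nu<0\}$. For large $\nu$,
$$K_{j-1}\subset\{\varphi^\nu_j<-\eta\},\qquad \overline{D_j}\subset K_j .$$
The functions $\varphi_j^\nu$ are uniformly bounded on $K_{n-1}$.

In Steps 2 and 3 we work with these smooth data and drop the superscript $\nu$. Constants $C$ depend neither on $\nu$ nor on $a$. Put
$$R_k=T_1\wedge\dots\wedge T_k\wedge\omega_{k+1}\wedge\dots\wedge\omega_{n-1},\qquad e=\frac1\nu+\int_{K_{n-1}}|da|^2_{R_{n-1}}.$$
For $k\ge1$, let $S_k$ be $R_k$ with the factor $T_k$ omitted. Then
$$R_k=T_k\wedge S_k,\qquad R_{k-1}=\omega_k\wedge S_k,\qquad T_k\wedge R_{k-1}=\omega_k\wedge R_k .$$

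*Step 2: descending induction.* Put $a_{n-1}=a$. For $k=n-1,\dots,1$, apply Proposition 5 to $D_k,\varphi_k,\omega_k,S_k$ and $a_k$. Since $e>0$, we may choose a function $a_{k-1}\in C^\infty(\overline{D_k})$ that comes within $e$ of the infimum. It is smooth near $K_{k-1}$, so the process can continue.

We have $|\varphi_k|\ge\eta$ on $K_{k-1}$, and $|\varphi_k|\le C$ on $D_k\subset K_k$. We therefore obtain successively
$$\int_{K_{k-1}}|da_{k-1}|^2_{R_{k-1}}+\int_{K_{k-1}}(a_k-a_{k-1})^2\,\omega_k\wedge R_k\le Ce. \tag{7}$$

*Step 3: ascending induction.* We claim that there is $c\in\mathbb R$ such that
$$\int_{G_k}(a_k-c)^2\,\omega_1\wedge R_k\le Ce\qquad(0\le k\le n-1). \tag{8}$$
For $k=0$, this follows from (7) and the classical Poincaré inequality on $G_0$.

Assume (8) for $k-1$. Fix $\zeta\in C_c^\infty(G_{k-1})$ equal to $1$ on $G_k$. Apply Lemma 6 to $f=\zeta\,(a_{k-1}-c)$, with $\omega_k$, $T_k$ and $R_{k-1}$. We have $d\zeta\wedge d^c\zeta\le C\omega_1$, and the $\omega_j$ are uniformly comparable on $K_{n-1}$. So (7) and the induction hypothesis give
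$$\int_{G_k}(a_{k-1}-c)^2\,T_k\wedge R_{k-1}\le Ce .$$
Since $T_k\wedge R_{k-1}=\omega_k\wedge R_k$, the second term of (7) now yields (8) for $k$.

*Step 4: the limit.* For $k=n-1$, (8) is the desired inequality for the regularized currents, up to an error $C/\nu$. In this inequality we may take $c=c_\nu$ in $[\inf_Ga,\sup_Ga]$, and pass to a subsequence along which $c_\nu$ converges. Under weak convergence of positive measures, the mass of an open set is lower semicontinuous and the mass of a compact set is upper semicontinuous. Letting $\nu\to\infty$ proves the theorem. ∎

**Corollary 8.** *In the situation of Theorem 7, suppose that $K_{n-1}\cap\operatorname{supp}R$ is the disjoint union of compact sets $\Sigma'$ and $\Sigma''$. Then $K_0$ does not meet both.*

*Proof.* Take $a=1$ near $\Sigma'$ and $a=0$ near $\Sigma''$. The right side of the inequality in Theorem 7 is zero. The measure $\omega_1\wedge R$ has the same support as $R$, so $a$ is constant on $G\cap\operatorname{supp}R$. ∎

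### Proof of Theorem B(1)

We may assume that $m=n-1$, and we do so through the end of Section 5. Indeed, $X$ carries an admissible Kähler form, and multiplying by it to reach bidegree $(n-1,n-1)$ does not change the support.

Let $K_0\subset X$ be compact. Applying Lemma 1 successively to $T_1,\dots,T_{n-1}$ gives compact sets $K_0\subset K_1\subset\dots\subset K_{n-1}$. Choose an open set $U\Subset X$ containing $K_{n-1}$. Lemma 1 then gives Kähler forms $\omega_j$ and locally bounded $\omega_j$-psh functions $\varphi_j$ on $X$ with
$$T_j=\omega_j+dd^c\varphi_j,\qquad\varphi_j<0\ \text{ on }K_{j-1},\qquad\varphi_j>0\ \text{ on }U\setminus K_j. \tag{9}$$
Any two points of $\Sigma$ lie in some connected compact set $K_0$. Corollary 8, with $Y=U$, therefore shows that $\Sigma$ is connected.

To see that $\Sigma\ne\emptyset$, take $K_0$ with nonempty interior. We show by induction that the measure $T_1\wedge\dots\wedge T_k\wedge\omega_1^{n-k}$ charges $K_k$. This is clear for $k=0$.

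For the induction step, put $N=T_1\wedge\dots\wedge T_{k-1}\wedge\omega_1^{n-k}$. Choose $\eta>0$ with $\varphi_k<-\eta$ on $K_{k-1}$. The function $\varphi'=\max(\varphi_k,-\eta)$ is $\omega_k$-psh, is constant near $K_{k-1}$, and equals $\varphi_k$ on $U\setminus K_k$. By Stokes' theorem,
$$\int_{K_k}T_k\wedge N=\int_{K_k}(\omega_k+dd^c\varphi')\wedge N\ge\int_{K_{k-1}}\omega_k\wedge N>0 .\qquad∎$$

## 5. From connectedness to extension

A *Riemann domain* over $X$ is a connected complex manifold $Y$ with a local biholomorphism $\pi:Y\to X$. It is *locally pseudoconvex* if $X$ is covered by coordinate balls $B$ for which $-\log\delta_B$ is psh on $\pi^{-1}(B)$. Here $\delta_B$ is the Euclidean boundary distance of $\pi^{-1}(B)\to\mathbb C^n$.

**Theorem 9.** *Let $\Sigma$ be as in Theorem B. Let $\pi:Y\to X$ be a locally pseudoconvex Riemann domain that has a holomorphic section $\sigma$ over an open neighbourhood $V$ of $\Sigma$. Then $\pi$ is biholomorphic.*

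We need a variant of the classical constructions of exhaustion functions from the boundary distance (compare [Ta] and [Hö, §5.4]). We give a proof, because $Y$ may have infinitely many sheets.

**Lemma 10.** *Let $\pi:Y\to X$ be a locally pseudoconvex Riemann domain. Let $U\Subset X$ be open, $\beta$ a positive definite Hermitian form on $X$, $P\subset\pi^{-1}(U)$ compact, and $H>0$. There are an open set $Y'$ with $P\subset Y'\subset\pi^{-1}(U)$ and a continuous function $u$ on $Y'$ such that:*

* *$dd^cu\ge-\pi^*\beta$, and $u<0$ on $P$;*
* *$\{y\in Y':\pi(y)\in K,\ u(y)\le H\}$ is compact for every compact $K\subset U$.*

*Proof.* Fix a complete Riemannian metric on $X$. Let $\delta(y)$ be the supremum of the radii $r\le1$ such that $\pi$ has a section through $y$ over the metric ball $B(\pi(y),r)$.

*Step 1: controlling the boundary distance.* Choose finitely many coordinate balls $B_i''\Subset B_i'\Subset B_i$ such that the $B_i''$ cover $\overline U$ and each $u_i=-\log\delta_{B_i}$ is psh. The $u_i$ are continuous. Small Euclidean and metric balls are comparable, so $|u_i+\log\delta|\le C_0$ over $B_i'$ for some constant $C_0$.

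Take $\tau_i\in C_c^\infty(B_i')$ with $0\le\tau_i\le1$ and $\tau_i=1$ on $B''_i$. On $\pi^{-1}(U)$, put
$$w(y)=\max\{u_i(y)+(2C_0+1)\tau_i(\pi(y)):\ \pi(y)\in B_i'\}.$$
An index $i$ with $\tau_i(\pi(y))=0$ never realizes the maximum. Hence $w$ is continuous, $dd^cw\ge-C\pi^*\beta$, and $w+\log\delta$ is bounded. In particular, $w$ is bounded below.

Choose $\varepsilon>0$ and $C_1$ such that $w_1=\varepsilon w-C_1$ satisfies $dd^cw_1\ge-\frac12\pi^*\beta$ and $w_1<0$ on $P$. Put $Y'=\{w_1<H+1\}$. There is $r>0$ with $\delta>2r$ on $Y'$.

*Step 2: controlling the sheets.* Cover $\overline U$ by finitely many geodesically convex balls $W_i$ of radius less than $r$, so that their nonempty intersections are connected. Take $0\le\theta_i\in C_c^\infty(W_i)$ with $\sum\theta_i=1$ on $U$.

A *sheet* is the image of a section of $\pi$ over some $W_i$, labelled by $i$. Each $y\in Y'$ over $W_i$ lies in exactly one sheet $s_i(y)$ over $W_i$. Two sections over a connected set that agree at one point are equal. So a given sheet meets at most one sheet over each $W_k$.

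The intersection graph of the sheets is thus countable and locally finite. Number its components and choose a base vertex in each. For a sheet $s$ in the $p$-th component, let $\ell(s)$ be $p$ plus the graph distance from $s$ to the base vertex. Then $\ell$ has finite sublevel sets, and it changes by at most $1$ along each edge. Define
$$\lambda(y)=\sum_i\theta_i(\pi(y))\,\ell(s_i(y)),\qquad y\in Y'.$$

This function is smooth and nonnegative. At a given $y$, the numbers $\ell(s_i(y))$ differ by at most $1$. Since $\sum\theta_i=1$, it follows that $dd^c\lambda\ge-C\pi^*\beta$.

If $\lambda(y)\le t$, then $y$ lies over some $\operatorname{supp}\theta_i$ in a sheet with $\ell\le t$. Hence $\{\lambda\le t\}$ is relatively compact in $Y$.

Put $u=w_1+\varepsilon'\lambda$ with $\varepsilon'>0$ small. The first property is clear. The set in the second property is relatively compact in $Y$, because $w_1$ is bounded below. Its closure lies in $\pi^{-1}(K)\cap\{w_1\le H\}\subset Y'$, so it is compact. ∎

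*Proof of Theorem 9.* Fix $x_0\in\Sigma$ and put $y_0=\sigma(x_0)$.

**Claim.** *Let $K_0\subset X$ be a compact set containing $x_0$, and let $Z$ be the path component of $y_0$ in $\pi^{-1}(K_0)$. Then $Z\Subset Y$ and $Z\cap\pi^{-1}(x_0)=\{y_0\}$.*

Let $y_1\in Z\cap\pi^{-1}(x_0)$. Choose $K_j,U,\omega_j,\varphi_j$ as in (9). Choose $H,\eta>0$ and a positive definite Hermitian form $\beta$ such that, for all $j$,
$$\varphi_j\ge-H\ \text{ on }U,\qquad\varphi_j<-\eta\ \text{ on }K_0,\qquad 2\beta\le\omega_j\ \text{ on }U.$$
Let $\Sigma'=\sigma(\Sigma\cap K_{n-1})$. Apply Lemma 10 with $P=\Sigma'\cup\{y_1\}$ and with $H+\eta$ in place of $H$.

For $0\le j\le n-1$, put
$$c_j=H+j\eta/n,\qquad \widetilde K_j=\{y\in Y':\pi(y)\in K_j,\ u(y)\le c_j\}.$$
For $1\le j\le n-1$, define on $Y'$
$$\tilde\varphi_j=\max(\varphi_j\circ\pi,\ u-c_j),\qquad\text{and put}\qquad\widetilde R=\bigwedge_{j=1}^{n-1}(\pi^*\omega_j+dd^c\tilde\varphi_j).$$
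The sets $\widetilde K_j$ are compact. The functions $\tilde\varphi_j$ are locally bounded and $\pi^*\omega_j$-psh. These data satisfy (6) on $Y'$. We make two observations.

**(a)** On $\{u<0\}$ we have $\tilde\varphi_j=\varphi_j\circ\pi$ for all $j$. Hence
$$\Sigma'=(\widetilde K_{n-1}\cap\operatorname{supp}\widetilde R)\cap\sigma(V)\cap\{u<0\}.$$
Since $\sigma(V)$ is open, the compact set $\Sigma'$ is open and closed in $\widetilde K_{n-1}\cap\operatorname{supp}\widetilde R$.

**(b)** Suppose that $y\in\widetilde K_0$ and $u(y)=c_0$. Near $y$ we have $u-c_j>-\eta>\varphi_j\circ\pi$ for all $j$. So there
$$\pi^*\omega_j+dd^c\tilde\varphi_j\ge\tfrac12\pi^*\omega_j .$$
Thus $y\in\operatorname{supp}\widetilde R$. Also $y\notin\Sigma'$, since $u(y)>0$.

Now let $\alpha:[0,1]\to\pi^{-1}(K_0)$ be a path starting at $y_0$. Let $[0,t_*]$ be the largest initial interval that $\alpha$ maps into the compact set $\widetilde K_0$. By (a) and Corollary 8, the connected compact set $\alpha([0,t_*])$ meets $\operatorname{supp}\widetilde R$ only in $\Sigma'$. By (b), $u(\alpha(t_*))<c_0$, and this forces $t_*=1$. Hence $Z\subset\widetilde K_0$.

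Take in particular a path ending at $y_1$. Since $u(y_1)<0$ and $\pi(y_1)\in\Sigma$, the point $y_1$ lies in $\operatorname{supp}\widetilde R$. So $y_1\in\Sigma'$, which means $y_1=y_0$. This proves the claim.

Every path in $X$ from $x_0$ now lifts to a path from $y_0$. Indeed, a partial lift stays in a compact set by the claim, and a local inverse of $\pi$ at a cluster point continues it. So $\pi$ is onto. By the claim, loops at $x_0$ lift to loops.

Suppose that $\pi(y')=\pi(y'')$. Join $y_0$ to $y'$ and to $y''$ by paths. Their projections form a loop at $x_0$. This loop lifts to a loop, and uniqueness of lifts gives $y'=y''$. So $\pi$ is bijective. ∎

### Proof of Theorem B(2) and (3)

The restriction map is injective by the identity theorem, since $\Sigma\ne\emptyset$.

Let $s$ be a holomorphic section of $F$, or a meromorphic function, on a neighbourhood $V$ of $\Sigma$. Since $\Sigma$ is connected, we may take $V$ connected. The germs of $s$ then lie in one connected component $Y$ of the étale space of $\mathcal O(F)$, respectively of the sheaf of meromorphic functions.

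This component is a Riemann domain over $X$, the domain of existence of $s$. It is locally pseudoconvex by the classical theorems of Hartogs, E. E. Levi and Oka on domains of existence (see [JP]). The germs of $s$ define a section over $V$. By Theorem 9, $Y\to X$ is biholomorphic, which means that $s$ extends to $X$. This proves (2).

For (3), consider the connected covering of $X$ associated with the image of $\pi_1(V)$. It is locally pseudoconvex and has a section over $V$. By Theorem 9 it has one sheet. ∎

## 6. Sharpness

Let $\operatorname{Log}z=(\log|z_1|,\dots,\log|z_n|)$ on $(\mathbb C^*)^n$. If $P\subset\mathbb R^n$ is open and convex, then $X=\operatorname{Log}^{-1}P$ is Stein. For a closed set $\Gamma\subset P$ there is an injection
$$H^q(\Gamma,\mathbb C)\hookrightarrow H^q(\operatorname{Log}^{-1}\Gamma,\mathcal O). \tag{10}$$
Indeed, torus-invariant neighbourhoods of $\operatorname{Log}^{-1}\Gamma$ are cofinal. The substitution $dx_j\mapsto d\bar z_j/(2\bar z_j)$ identifies the de Rham complex with the invariant part of the Dolbeault complex. Averaging over the torus gives a left inverse.

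**Example 1: surjectivity in Theorem A can fail for $q=n-m$, for all $1\le m\le n-1$.**

For case (S), take $X=(\mathbb C^*)^n$ and affine functions $\ell_{ji}$ on $\mathbb R^n$ in general position, for $1\le j\le m$ and $0\le i\le n$. The functions $\phi_j=\sum_i|\ell_{ji}\circ\operatorname{Log}|$ are psh exhaustions. Here $A=\operatorname{Log}^{-1}\Gamma$, where
$$\Gamma=\bigcap_j\bigcup_i\{\ell_{ji}=0\}$$
is a polyhedron of dimension $n-m$.

In the affine space $\{\ell_{10}=\dots=\ell_{m-1,0}=0\}$, any $n-m+2$ of the hyperplanes $\{\ell_{mi}=0\}$ bound a simplex. Its boundary is a nonzero top-dimensional cycle in $\Gamma$. By (10), $H^{n-m}(A,\mathcal O)\ne0$, whereas $H^{n-m}(X,\mathcal O)=0$.

For case (K), take $X=\mathbb P^n$, $T_j=[z_j=0]$ and $F=\mathcal O(m-n-1)$. Linear projection retracts a neighbourhood of $A=\mathbb P^{n-m}$ onto $A$. So $H^{n-m}(A,F)$ contains the coherent cohomology group $H^{n-m}(\mathbb P^{n-m},\mathcal O(m-n-1))=\mathbb C$. But $H^{n-m}(X,F)=0$.

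**Example 2: Theorem B fails for $m=n$.**

Let $\chi$ be a smooth convex function equal to $\max(0,t)$ for $|t|\ge1$, with $\chi''>0$ on $(-1,1)$. Then $\phi=\sum_j\chi(\log|z_j|)$ is a smooth psh exhaustion of $\mathbb C^n$. The support of $(dd^c\phi)^n$ is a product of closed annuli. The function $1/z_1$ is holomorphic near it and does not extend to $\mathbb C^n$.

**Example 3: Theorem A fails with $\Sigma$ in place of $A$.**

We take $n=5$ and $m=3$. Let $\kappa\in C^\infty(\mathbb R)$ vanish on $(-\infty,0]$, with $\kappa''>0$ on $(0,\infty)$. Let $\rho$ be a smooth convex function on $\mathbb R^2$ with $\rho(y)=|y|$ for $|y|\ge\frac1{10}$ and with positive definite Hessian at $0$. For $|y|<1$, put
$$c(y)=2-\rho(y),\qquad p(t,y)=c(y)\,\kappa\big(t/c(y)\big).$$
With $s=t/c$, we have
$$\operatorname{Hess}p=\frac{\kappa''(s)}{c}\,(dt-s\,dc)^2+\big(s\kappa'(s)-\kappa(s)\big)\operatorname{Hess}\rho\ \ge0 .$$
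This form vanishes for $t\le0$. It has rank at most $2$ for $|y|\ge\frac1{10}$, and rank $3$ when $t>0$ and $y=0$.

Let $P$ be the unit ball of $\mathbb R\times\mathbb R^2\times\mathbb R^2$, with coordinates $\xi=(t,x',x'')$. Put
$$g(\xi)=p(t,x')+p(-t,x'')+\kappa\Big(\frac1{1-|\xi|^2}-\frac43\Big).$$
Then $\phi=g\circ\operatorname{Log}$ is a smooth psh exhaustion of $X=\operatorname{Log}^{-1}P$. We have
$$\Sigma=\operatorname{supp}(dd^c\phi)^3=\operatorname{Log}^{-1}\Gamma,$$
where $\Gamma$ is the closure in $P$ of the set on which $\operatorname{Hess}g$ has rank at least $3$.

The set $\Gamma$ contains the $t$-axis and $\{|\xi|\ge\frac12\}$. Inside $\{|\xi|<\frac12\}$, it lies in the union of
$$\{t\ge0,\ |x'|\le\tfrac1{10}\}\qquad\text{and}\qquad\{t\le0,\ |x''|\le\tfrac1{10}\}.$$
These two sets cut out disjoint compact subsets $C_+$ and $C_-$ of the shell $\{\frac15\le|\xi|\le\frac25\}$.

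Take a smooth function $f$ equal to $0$ for $|\xi|\le\frac14$ and to $1$ for $|\xi|\ge\frac13$. Define a closed $1$-form near $\Gamma$ to be $df$ near $C_+$ and zero near the rest of $\Gamma$. It has period $1$ on the loop in $\Gamma$ formed by the segment $[-\frac12,\frac12]$ of the $t$-axis and an arc of the sphere $\{|\xi|=\frac12\}$.

Thus $H^1(\Gamma,\mathbb C)\ne0$. By (10), $H^1(\Sigma,\mathcal O)\ne0=H^1(X,\mathcal O)$, although $1<n-m$.

The optimal range of positive degrees for $\Sigma$ is not determined here.
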